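\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,ytableau,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\xx}{\mathbf x}
\newcommand{\rib}[1]{\mathbb S^{\sigma(#1)}}
\newcommand{\vermod}[2]{S^{(\geq #2,#1)}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\title{Ribbon resolutions over Veronese rings by sorting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almousa, Perlman, Pevzner, Reiner and VandeBogert used ribbon Schur functors
to give $GL_n(\kk)$-equivariant minimal free resolutions of the Veronese
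modules over a Veronese subalgebra of $\kk[x_1,\ldots,x_n]$, for any
commutative ring $\kk$. We give a short proof of their theorem directly from
the definition of a Schur functor. It rests on the fact that the increasing
rearrangement of a word is lexicographically first, and the decreasing one last.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $\kk$ with $1$ and a free $\kk$-module $V$ with basis
$x_1,\ldots,x_n$. Write $S=\kk[x_1,\ldots,x_n]=\bigoplus_j S_j$ for the
symmetric algebra of $V$. For $d,r\geq 1$, the group $GL(V)$ acts on the
{\it Veronese ring} and the {\it Veronese module}
$$
R=S^{(d)}:=\bigoplus_{q\geq 0}S_{qd},
\qquad
M=\vermod{d}{r}:=\bigoplus_{q\geq 0}S_{qd+r}.
$$
For a composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$, that is, a sequence
of positive integers, let $\sigma(\alpha)$ be the {\it ribbon} whose $j^{th}$
row from the bottom has $\alpha_j$ cells. Its {\it Schur functor}
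$\rib{\alpha}=\rib{\alpha}(V)$, defined in Section~\ref{prelim-section}, is a
$GL(V)$-submodule of
$$
S^\alpha:=S_{\alpha_1}\otimes\cdots\otimes S_{\alpha_\ell}.
$$
Unadorned tensor products are over $\kk$, and $(d^i,r)$ stands for
$(d,\ldots,d,r)$ with $i$ copies of $d$. Our aim is an elementary proof of the
following theorem of Almousa, Perlman, Pevzner, Reiner and VandeBogert
\cite[Thms.~1.1 and 4.4]{APPRV}.

\begin{thm}\label{main-thm}
For $d,r\geq 1$, the modules $F_i:=R\otimes\rib{d^i,r}$ and the maps
$$
\partial_i(f\otimes s_1\otimes s_2\otimes\cdots\otimes s_{i+1})
:=fs_1\otimes s_2\otimes\cdots\otimes s_{i+1},
$$
restricted from $R\otimes S^{(d^i,r)}$ to $F_i$, form a $GL(V)$-equivariant
graded $R$-free resolution
$$
0\leftarrow M
\xleftarrow{\ \partial_0\ } R\otimes\rib{r}
\xleftarrow{\ \partial_1\ } R\otimes\rib{d,r}
\xleftarrow{\ \partial_2\ } R\otimes\rib{d,d,r}
\leftarrow\cdots
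$$
in which $F_i$ has its basis in degree $di+r$. The resolution is minimal:
$\partial_{i+1}(F_{i+1})\subseteq R_+F_i$ for all $i\geq 0$, where
$R_+=\bigoplus_{q\geq1}S_{qd}$.
\end{thm}

Tensoring over $R$ with $\kk=R/R_+$ kills the differentials, which gives
\cite[Cor.~1.2]{APPRV}.

\begin{cor}
The module $\Tor_i^R(M,\kk)$ is concentrated in degree $di+r$, and is
$GL(V)$-isomorphic to $\rib{d^i,r}$.
\end{cor}

\begin{example}
When $r=d$ one has $M=R_+$, so the theorem also resolves $\kk$ over $R$. When
$d=r=1$ the ribbons are single columns, and one obtains the Koszul complex.
\end{example}

We know of two earlier characteristic-free proofs. The one in \cite{APPRV}
starts from the standard basis theorem of Akin, Buchsbaum and Weyman
\cite[Thm.~II.2.16]{ABW}. It lifts a skew Schur function identity to a short
exact sequence by counting dimensions over fields, then passing to $\mathbb Z$
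and to $\kk$. A mapping cone argument turns this sequence into an intersection
formula, which determines the cycles of the complex. The second proof is part
of VandeBogert's theory of ribbon Schur functors over Koszul algebras
\cite[\S6]{VandeBogert}. There the functors are defined as kernels, exactness
comes from Backelin's distributivity theorem and the Priddy complex, and the
comparison with classical Schur functors appeals to \cite{ABW}.

The proof below uses none of these tools and quotes no theorem.
Section~\ref{prelim-section} contains only definitions. In
Section~\ref{kernel-section}, one leading term argument shows both that
$\rib{\alpha}$ is free and that it is the common kernel of the maps multiplying
adjacent factors of $S^\alpha$. The generators used in that argument have
leading coefficient $1$, so it works over every $\kk$ at once.
Section~\ref{resolution-section} then finds that $\ker\partial_i$ and
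$\im\partial_{i+1}$ are given by the same formula, which finishes the proof.
The intermediate statements are known, and our contribution is the direct route
to them; see Remarks~\ref{credit-remark} and~\ref{ses-remark}.
Section~\ref{tor-section} adds that the same formula recovers the results of
\cite{APPRV} on $\Tor$ between two Veronese modules.

\section{Schur functor preliminaries}
\label{prelim-section}

Let $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ be a composition with sum $m$. In
the ribbon $\sigma(\alpha)$, the first cell of row $j+1$ sits directly above
the last cell of row $j$. Number the cells $1,\ldots,m$ along the ribbon from
southwest to northeast. Then {\it every row and every column is an interval of
consecutive integers}. For example, $\sigma(3,1,2)$ is numbered as follows:
$$
\ytableausetup{boxsize=1.2em,centertableaux}
\begin{ytableau}
\none&\none&5&6\\
\none&\none&4\\
1&2&3
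\end{ytableau}
\qquad\qquad
\begin{aligned}
\text{rows: }&\{1,2,3\},\{4\},\{5,6\},\\
\text{columns: }&\{1\},\{2\},\{3,4,5\},\{6\}.
\end{aligned}
$$
A filling of $\sigma(\alpha)$ by letters from $\{1,\ldots,n\}$ is thus a
{\it word} $w=w_1\cdots w_m$. Its {\it monomial} is
$$
\xx^w:=\Big(\prod_{c\,\in\,\text{row }1}x_{w_c}\Big)\otimes\cdots\otimes
\Big(\prod_{c\,\in\,\text{row }\ell}x_{w_c}\Big)\ \in S^\alpha .
$$
Let $C_\alpha$ be the group of permutations of the cells that preserve every
column, and put
$$
[w]=[w]_\alpha:=\sum_{\pi\in C_\alpha}\sgn(\pi)\,\xx^{w\pi},
\qquad\text{where } w\pi:=w_{\pi(1)}\cdots w_{\pi(m)}.
$$

\begin{definition}
The Schur functor $\rib{\alpha}$ is the $\kk$-span in $S^\alpha$ of the
elements $[w]$, as $w$ runs over all words of length $m$.
\end{definition}

This is the definition used in \cite[\S2.2]{APPRV}, following \cite{ABW}.
Indeed, if the columns have sizes $\gamma_1,\ldots,\gamma_k$, then the $[w]$
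span the image of the composite
$$
\wedge^{\gamma_1}V\otimes\cdots\otimes\wedge^{\gamma_k}V
\longrightarrow V^{\otimes m}\longrightarrow S^\alpha
$$
that antisymmetrizes each column and then multiplies out each row. Both maps
are equivariant, so $\rib{\alpha}$ is stable under $GL(V)$.

Call a word {\it row-sorted} if it weakly increases on each row. Call it
{\it semistandard} if, in addition, it strictly decreases on each column. Since
columns are numbered from the bottom up, these are the usual semistandard
tableaux.

\section{Ribbon Schur functors as kernels}
\label{kernel-section}

Order the words of length $m$ lexicographically. We will use the following
observation, which one sees by looking at the first position where two
rearrangements differ.

\begin{itemize}
\item[$(*)$] {\it Cut the positions of a word into intervals, and consider all
rearrangements of its letters within these intervals. The one that weakly
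increases on each interval is the smallest, and the one that weakly decreases
on each interval is the largest.}
\end{itemize}

For $1\leq j<\ell$, let $\mu_j$ be the map on $S^\alpha$ that multiplies the
factors in positions $j$ and $j+1$:
$$
\mu_j(s_1\otimes\cdots\otimes s_\ell)
:=s_1\otimes\cdots\otimes s_js_{j+1}\otimes\cdots\otimes s_\ell .
$$

\begin{prop}\label{kernel-prop}
For every composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$, one has
$$
\rib{\alpha}=\{z\in S^\alpha:\ \mu_1(z)=0,\ \ldots,\ \mu_{\ell-1}(z)=0\},
$$
and this $\kk$-module is free with basis $\{[w]: w\text{ semistandard}\}$.
\end{prop}

\begin{proof}
Denote the right side by $K$. The monomials $\xx^w$ with $w$ row-sorted form a
$\kk$-basis of $S^\alpha$. Define the {\it leading word} of a nonzero
$z\in S^\alpha$ to be the largest row-sorted $w$ for which $\xx^w$ has nonzero
coefficient in $z$.

\vskip.1in
\noindent
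{\sf Step 1.} {\it Every $[w]$ lies in $K$.}
Given $j<\ell$, let $c$ be the last cell of row $j$. The transposition
$t=(c,c+1)$ lies in $C_\alpha$, and it exchanges a cell of row $j$ with a cell
of row $j+1$. Hence $\mu_j(\xx^{w\pi})=\mu_j(\xx^{w\pi t})$, and the terms of
$\mu_j([w])$ cancel in pairs $\{\pi,\pi t\}$.

\vskip.1in
\noindent
{\sf Step 2.} {\it If $w$ is semistandard, then $[w]$ has leading word $w$,
with coefficient $1$.}
As $w$ strictly decreases on each column, $(*)$ gives $w\pi<w$ for all
$\pi\neq 1$ in $C_\alpha$. Sorting the rows of $w\pi$ leaves its monomial
unchanged and, by $(*)$, does not make the word larger.

\vskip.1in
\noindent
{\sf Step 3.} {\it The leading word $w$ of any nonzero $z\in K$ is
semistandard.}
If not, then $w_c\leq w_{c+1}$ for the last cell $c$ of some row $j<\ell$. So
$w$ weakly increases on the whole interval formed by rows $j$ and $j+1$. Any
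other row-sorted word $v$ with $\mu_j(\xx^v)=\mu_j(\xx^w)$ is a rearrangement
of $w$ within this interval. Then $v>w$ by $(*)$, so $\xx^v$ does not occur in
$z$. Since $\mu_j$ sends monomials to monomials, the coefficient of
$\mu_j(\xx^w)$ in $\mu_j(z)$ equals the nonzero coefficient of $\xx^w$ in $z$.
This contradicts $\mu_j(z)=0$.

\vskip.1in
Now let $z\in K$ have leading word $w$, with coefficient $a$. By the three
steps, $w$ is semistandard, and $z-a[w]$ is an element of $K$ that is zero or
has a smaller leading word. By induction, the semistandard $[w]$ span $K$.
Hence $K\subseteq\rib{\alpha}$, and Step~1 is the reverse inclusion. The
semistandard $[w]$ are linearly independent by Step~2.
\end{proof}

\begin{example}
Take $\alpha=(2,2)$ and $z=x_3x_4\otimes x_1x_2-x_1x_2\otimes x_3x_4$, which
is killed by $\mu_1$. Its leading word is $3412$. Subtracting
$[3412]=x_3x_4\otimes x_1x_2-x_1x_3\otimes x_2x_4$ leaves
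$x_1x_3\otimes x_2x_4-x_1x_2\otimes x_3x_4=[1324]$.
\end{example}

\begin{remark}\label{credit-remark}
The basis in Proposition~\ref{kernel-prop} is the ribbon case of
\cite[Thm.~II.2.16]{ABW}. The kernel description is a case of
\cite[Thm.~3.14]{APPRV}, and the idea of organizing the subject around it is
VandeBogert's \cite{VandeBogert}. Step~1 is the cancellation in
\cite[Prop.~3.6(iii)]{APPRV}, and Step~2 is the classical triangularity
argument for standard polytabloids; see James \cite[\S8]{James}. The saving
comes from Step~3, which replaces straightening by Garnir relations, the
dimension count and distributivity. It is in the spirit of Priddy's use of
lexicographic order for algebras with a Poincar\'e--Birkhoff--Witt basis
\cite[\S5]{Priddy}. In the multilinear weight space, $K$ is the top homology of
a rank-selected Boolean algebra. For its polytabloid basis and its
identification with a ribbon Specht module, which goes back to Solomon
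\cite{Solomon}, see Ehrenborg and Jung \cite[Thm.~6.6, Prop.~7.3]{EJ}.
\end{remark}

\section{The resolution and proof of Theorem~\ref{main-thm}}
\label{resolution-section}

\begin{lemma}\label{mult-lemma}
For a composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ and $p\geq0$, put
$\beta=(p+\alpha_1,\alpha_2,\ldots,\alpha_\ell)$. The map
$$
\mu_1: S_p\otimes\rib{\alpha}\longrightarrow S^\beta
$$
has image $\rib{\beta}$. Its kernel is $\rib{p,\alpha}$ if $p\geq1$, and is
zero if $p=0$.
\end{lemma}

\begin{proof}
For $p=0$ the map is the inclusion $\rib{\alpha}\subseteq S^\alpha$, so let
$p\geq 1$. The ribbon $\sigma(\beta)$ is $\sigma(\alpha)$ with $p$ one-cell
columns attached on the left. Therefore
$$
\mu_1\big(x_{u_1}\cdots x_{u_p}\otimes[w]_\alpha\big)=[u_1\cdots u_p\,w]_\beta
$$
for all words $u$ and $w$, which gives the image.

Since $S_p$ is $\kk$-free, Proposition~\ref{kernel-prop} for $\alpha$
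identifies $S_p\otimes\rib{\alpha}$ with the common kernel of
$\mu_2,\ldots,\mu_\ell$ in $S_p\otimes S^\alpha=S^{(p,\alpha)}$. By
Proposition~\ref{kernel-prop} for $(p,\alpha)$, the elements that are also
killed by $\mu_1$ form $\rib{p,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
By Proposition~\ref{kernel-prop}, each $F_i$ is $R$-free with basis in degree
$di+r$. The formula for $\partial_i$ is $R$-linear, degree-preserving and
$GL(V)$-equivariant. On the homogeneous component $S_{qd}\otimes\rib{d^i,r}$ of
$F_i$, it is the map of Lemma~\ref{mult-lemma} with $p=qd$. The lemma therefore
gives $\im\partial_0=\bigoplus_{q\geq0}S_{qd+r}=M$ and, for every $i\geq0$,
$$
\im\partial_{i+1}
=\bigoplus_{q\geq0}\rib{qd+d,\,d^i,\,r}
=\bigoplus_{q\geq1}\rib{qd,\,d^i,\,r}
=\ker\partial_i
$$
as submodules of $R\otimes S^{(d^i,r)}$. This shows at once that
$\partial_{i+1}$ maps into $F_i$, that the maps form a complex, and that the
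complex is exact. It is minimal because $\ker\partial_i$ has no component with
$q=0$, and so lies in $R_+F_i$.
\end{proof}

\begin{remark}\label{ses-remark}
Lemma~\ref{mult-lemma} is the case of the concatenation/near-concatenation
sequence \cite[Prop.~3.3]{APPRV} in which the first ribbon is a single row.
\end{remark}

\section{On tensor products and $\Tor$}
\label{tor-section}

Applying Lemma~\ref{mult-lemma} with $p\equiv r \bmod d$ recovers two further
results, \cite[Thms.~1.6 and 1.8]{APPRV}.

\begin{cor}
Let $d,r,r'\geq1$, and put $M=\vermod{d}{r}$, $M'=\vermod{d}{r'}$ and
$M''=\vermod{d}{r+r'}$. Regard each $\rib{r,d^i,r'}$ as an $R$-module
concentrated in degree $r+di+r'$, and hence killed by $R_+$.
\begin{itemize}
\item[(i)] For $i\geq1$, there is an equivariant isomorphism
$\Tor^R_i(M,M')\cong\rib{r,d^i,r'}$.
\item[(ii)] Multiplication induces an equivariant exact sequence
$$
0\to\rib{r,r'}\to M\otimes_RM'\to M''\to0 .
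$$
It splits over $R$, and does so equivariantly if $\binom{r+r'}{r}$ is a unit
in $\kk$.
\end{itemize}
\end{cor}

\begin{proof}
Tensor the resolution of $M'$ with $M$ over $R$. The result has terms
$M\otimes\rib{d^i,r'}$ and differential $\mu_1$. Augment it by the surjection
$\mu_1:M\otimes S_{r'}\to M''$. By Lemma~\ref{mult-lemma}, the cycles and
boundaries of the augmented complex in homological degree $i\geq0$ are,
respectively,
$$
\bigoplus_{q\geq0}\rib{r+qd,\,d^i,\,r'}
\qquad\text{and}\qquad
\bigoplus_{q\geq1}\rib{r+qd,\,d^i,\,r'} .
$$
Their quotient is $\rib{r,d^i,r'}$. For $i\geq1$ this is (i), and for $i=0$ it
gives the sequence in (ii).

In its lowest degree that sequence reads
$0\to\rib{r,r'}\to S_r\otimes S_{r'}\to S_{r+r'}\to0$. As $S_{r+r'}$ is free,
there is a $\kk$-linear retraction $S_r\otimes S_{r'}\to\rib{r,r'}$. Its
extension by zero in all higher degrees is an $R$-linear retraction
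$M\otimes_RM'\to\rib{r,r'}$. If $\binom{r+r'}{r}$ is a unit, then dividing the
comultiplication $S_{r+r'}\to S_r\otimes S_{r'}$ by it gives an equivariant
section of the multiplication, so the retraction can be chosen equivariant.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABW}
K.~Akin, D.~A. Buchsbaum, and J.~Weyman.
Schur functors and Schur complexes.
{\it Adv. in Math.}, 44(3):207--278, 1982.

\bibitem{APPRV}
A.~Almousa, M.~Perlman, A.~Pevzner, V.~Reiner, and K.~VandeBogert.
Equivariant resolutions over Veronese rings.
{\it J. Lond. Math. Soc. (2)}, 109(1):Paper No. e12848, 2024.
Numbering follows arXiv:2210.16342.

\bibitem{EJ}
R.~Ehrenborg and J.~Jung.
The topology of restricted partition posets.
{\it J. Algebraic Combin.}, 37:643--666, 2013. arXiv:1312.2036.

\bibitem{James}
G.~D. James.
{\it The Representation Theory of the Symmetric Groups}.
Lecture Notes in Math. 682, Springer, 1978.

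\bibitem{Priddy}
S.~B. Priddy.
Koszul resolutions.
{\it Trans. Amer. Math. Soc.}, 152:39--60, 1970.

\bibitem{Solomon}
L.~Solomon.
A decomposition of the group algebra of a finite Coxeter group.
{\it J. Algebra}, 9:220--239, 1968.

\bibitem{VandeBogert}
K.~VandeBogert.
Ribbon Schur functors.
{\it Algebra Number Theory}, 19(4), 2025.
doi:10.2140/ant.2025.19.771. arXiv:2302.14086.

\end{thebibliography}

\end{document}
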